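\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Continuity of eigenvalues for Hubbard trees]{Kneading Equations and Continuity of Eigenvalues for Quadratic Hubbard Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindsey, Tiozzo and Wu proved that, outside the unit circle, the eigenvalues of the transition matrix of a quadratic Hubbard tree depend continuously on the external angle. We give a short proof, by identifying the eigenvectors with the bounded solutions of a linear recursion read off from the kneading sequence. Beyond classical facts on Hubbard trees and external rays, we use only the contraction principle, a finite determinant and Hurwitz's theorem. The continuity of core entropy follows as a special case.
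\end{abstract}

\maketitle

\section{Introduction}

A postcritically finite quadratic polynomial acts on its Hubbard tree as a Markov map. The logarithm of the leading eigenvalue of its transition matrix is the \emph{core entropy}. This invariant was introduced by W.~Thurston, who also found an algorithm to compute it from the external angle \cite{TBG}, \cite{Gao}.

Tiozzo \cite{Tiozzo} and Dudko and Schleicher \cite{DS} proved that core entropy is a continuous function of the angle. Lindsey, Tiozzo and Wu \cite{LTW} then extended this from the leading eigenvalue to all eigenvalues outside the unit circle. The difficulty is that the shape of the tree, and even the size of the matrix, are unstable under small changes of the angle. In this paper we give a direct proof of their theorem.

\subsection{Continuity of eigenvalues}

An angle $\theta\in\mathbb{Q}/\mathbb{Z}$ determines a postcritically finite polynomial $f_\theta(z)=z^2+c_\theta$ (see Section~\ref{S:background}). Cut its Hubbard tree at the branch points and along the orbit of the critical point, and let $M_\theta$ be the transition matrix of the resulting edges. Set
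$$Z^+(\theta):=S^1\cup\{\lambda\in\mathbb{C} : |\lambda|>1,\ \lambda \textup{ is an eigenvalue of } M_\theta\}.$$
Let $Com^+(\mathbb{C})$ be the space of nonempty compact subsets of $\{|z|\geq1\}$, with the Hausdorff metric.

\begin{theorem}[{\cite[Theorem 1.1]{LTW}}]\label{T:main}
There is a continuous map $\mathbb{R}/\mathbb{Z}\to Com^+(\mathbb{C})$ which agrees with $Z^+$ on $\mathbb{Q}/\mathbb{Z}$.
\end{theorem}

The core entropy of $f_\theta$ is $\log\max\{|z|:z\in Z^+(\theta)\}$, so we also obtain a proof of its continuity. The persistence theorem of \cite{LTW}, which concerns eigenvalues inside the circle, is a separate result that we do not treat.

\subsection{The kneading equations}

Let $\Sigma$ be the space of binary sequences $\nu=\nu_1\nu_2\dots$, with the product topology. For $\nu\in\Sigma$ and $j\geq1$, let
$$m_j=m_j(\nu):=\inf\{m\geq1:\nu_{j+m}\neq\nu_m\}\in\{1,2,\dots,\infty\}.$$
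For a complex number $t$ with $|t|<1$, the \emph{kneading equations} of $\nu$ are
\begin{equation}\label{E:K}
u_j=t^{m_j}\,(u_{m_j}+u_{j+m_j}),\qquad j\geq1.
\end{equation}
Throughout the paper, any expression with a factor $t^\infty$ is read as $0$. Define
$$\Lambda(\nu):=S^1\cup\{1/t : 0<|t|<1,\ \eqref{E:K}\textup{ has a nonzero bounded solution}\}.$$
Finally, the \emph{kneading sequence} $\nu(\theta)$ of a real number $\theta$ is given by
$$\nu_i(\theta):=\lfloor(2^i-1)\theta\rfloor \bmod 2,\qquad i\geq 1.$$
We prove Theorem~\ref{T:main} in the following explicit form.

\begin{theorem}\label{T:explicit}
The map $\theta\mapsto\Lambda(\nu(\theta))$ is a continuous map $\mathbb{R}/\mathbb{Z}\to Com^+(\mathbb{C})$, and it equals $Z^+(\theta)$ at every rational $\theta$.
\end{theorem}

The idea is to view an eigenvector of $M_\theta$, with eigenvalue $1/t$, as a complex-valued length on the tree. The unknown $u_j$ is then the length of the arc joining the critical value to its $j$th iterate. Conversely, a bounded solution of \eqref{E:K} extends to a function of pairs of vertices of the tree. This function is automatically additive along arcs, since its failure to be additive is at most $|t|$ times itself.

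\subsection{Earlier work}

The proof in \cite[Sections 4--6]{LTW} compares $M_\theta$ with the matrix of Thurston's algorithm, and then compares that matrix with its finite covers. It passes from the covers to the spectral determinant of an infinite graph by counting multicycles. It concludes with results of \cite{Tiozzo} on that determinant and on limits at periodic angles. None of these results is used here. Sections~\ref{S:relating} and~\ref{S:roots} replace them, and periodic angles need no separate comparison of matrices.

Several of our ingredients have precedents.
\begin{itemize}
\item Reading an eigenvector as a length is classical; for Hubbard trees see \cite[Section 3]{Jung}.
\item Equation \eqref{E:pair} below is the rule of Thurston's algorithm, and the computation with triples in Lemma~\ref{L:additive} is modeled on the ``elementary triples'' of \cite[Section 4.3]{LTW}.
\item The number $j+m_j$ is the $\rho$-function of the kneading sequence \cite{BS}. The subdivision of arcs behind \eqref{E:K} is used in \cite{HS} to count precritical points.
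\item Splitting off a finite part of an infinite Markov diagram goes back to Hofbauer and Keller \cite{HK}. The finite matrix in Section~\ref{S:roots} is a variant of the first return matrix of Kewarth \cite[Section 3]{Kewarth}. He uses it to study the H\"older exponent of core entropy, and relates it to the entropy through the spectral determinant of \cite{Tiozzo}.
\end{itemize}
The new step is the direct correspondence between eigenvectors and solutions of \eqref{E:K}. It comes from applying Thurston's rule to all vertices of the tree, including the branch points.

\subsection*{Structure of the paper}
Section~\ref{S:background} recalls how kneading sequences code the Hubbard tree. In Section~\ref{S:relating} we identify $Z^+$ with $\Lambda$ at rational angles, and in Section~\ref{S:roots} we show that $\Lambda$ is continuous on $\Sigma$. Section~\ref{S:extension} combines the two.

\section{Background on Hubbard trees and kneading sequences}\label{S:background}

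\subsection{Rational angles and Hubbard trees}\label{ss:trees}

The facts in this subsection are due to Douady and Hubbard \cite{DH}; see also \cite{Milnor}, \cite{Schleicher}. The parameter ray at a rational angle $\theta$ lands. If $\theta$ is strictly preperiodic under doubling, $c_\theta$ is its landing point. If $\theta$ is periodic, the ray lands at the root of a hyperbolic component, and $c_\theta$ is the center of that component.

Write $f=f_\theta$ and $c=c_\theta=f(0)$. The Julia set of $f$ is locally connected. Hence each dynamical ray $R(\phi)$ lands, the landing point depends continuously on $\phi$, and every point of the Julia set is a landing point. If $\theta\in\mathbb{Z}$, then $f(z)=z^2$. Otherwise we have the following.
\begin{enumerate}
\item[(a)] If $\theta$ is strictly preperiodic, then so is $c$, and $R(\theta)$ lands at $c$.
\item[(b)] If $\theta$ has exact period $p\geq2$, then so do $c$ and the Fatou component $U$ containing $c$, which is a Jordan domain. The ray $R(\theta)$ lands at a point $z_0\in\partial U$. Among the sectors cut out by the rays landing at $z_0$, the one containing $U$ has $R(\theta)$ as a side.
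\end{enumerate}

The \emph{Hubbard tree} $T$ is the union of the regulated arcs joining the points $f^i(0)$, $i\geq0$. It is a finite tree in the filled Julia set, and $f(T)\subseteq T$. It meets the closure of each bounded Fatou component within finitely many closed internal rays. We write $[x,y]$ for the arc of $T$ from $x$ to $y$.

Let $V$ consist of the points $f^i(0)$, $i\geq0$, and the branch points of $T$. Since $f$ is locally injective away from $0$, we have $f(V)\subseteq V$. The \emph{edges} are the closures of the components of $T\setminus V$. The $(e,e')$ entry of $M_\theta$ is $1$ if $e'\subseteq f(e)$, and $0$ otherwise.

\subsection{Kneading sequences}\label{ss:kneading}

The formula for $\nu(\theta)$ says that $\nu_i(\theta)=0$ exactly when $2^{i-1}\theta$ lies in the half circle $[\frac{\theta}{2},\frac{\theta+1}{2})$ modulo $1$. It also shows that the one-sided limits $\nu^\pm(\theta):=\lim_{\phi\to\theta^\pm}\nu(\phi)$ exist in $\Sigma$, with
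$$\nu^+(\theta)=\nu(\theta),\qquad \nu_i^-(\theta)=\big(\lceil(2^i-1)\theta\rceil-1\big)\bmod2.$$
Thus $\nu_i^+(\theta)=\nu_i^-(\theta)$ unless $2^i\theta\equiv\theta \pmod 1$. If $2^p\theta\equiv\theta\pmod 1$, then both sequences are $p$-periodic, because $2^i(2^p-1)\theta$ is an even integer for $i\geq1$.

It is well known that each of these sequences is an itinerary of the critical value in $T$. We include a proof of the form we need.

\begin{lemma}\label{L:coding}
Let $\theta\in\mathbb{Q}$, and let $\nu$ be either $\nu^+(\theta)$ or $\nu^-(\theta)$. There is a map $s:T\to\{0,1\}$ such that:
\begin{enumerate}
\item for $a=0,1$, the set $T_a:=\{0\}\cup s^{-1}(a)$ is a subtree on which $f$ is injective;
\item $s(f^i(0))=\nu_i$ for all $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta\in\mathbb{Z}$, then $T=\{0\}$ and $\nu$ is constant, so the claim is clear. Otherwise let $p$ be the period of $\theta$, with $p=\infty$ if $\theta$ is not periodic. We first find an angle $\phi$ and a simple curve $\gamma$ from $c$ to infinity, containing $R(\phi)$, such that $\gamma\cap T=\{c\}$ and
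\begin{equation}\label{E:slit}
f^i(\gamma)\cap\gamma=\emptyset,\qquad \nu_i(\phi)=\nu_i\qquad\textup{for }1\leq i<p.
\end{equation}
In case (a), take $\phi=\theta$ and $\gamma=\{c\}\cup R(\theta)$.

In case (b), choose for each $z\in\partial U\setminus\{z_0\}$ a ray $R(\phi(z))$ landing at $z$. These rays lie in the sector containing $U$, and by planarity $\phi(z)$ is strictly monotone along the open arc $\partial U\setminus\{z_0\}$. Its limits at the two ends are angles of rays landing at $z_0$, so they give the two sides of the sector. Hence $\phi(z)\to\theta$ as $z\to z_0$ from one side. Choose $z$ on that side so close to $z_0$ that $\nu_i(\phi(z))=\nu_i$ for $i<p$. By avoiding finitely many points, we can also arrange that $f^i(z)\neq z$ for $1\leq i<p$, and that the closed internal ray from $c$ to $z$ meets $T$ only at $c$. Let $\phi=\phi(z)$, and let $\gamma$ be this internal ray followed by $R(\phi)$. Then \eqref{E:slit} holds, since $f^i(U)\neq U$ and $f^i(z)\neq z$ for $1\leq i<p$.

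The domain $\mathbb{C}\setminus\gamma$ is simply connected and omits $c$. Its preimage therefore consists of two domains $H_0$ and $H_1=-H_0$, on each of which $f$ is injective. We name them so that $H_0$ contains the rays with angles in $(\frac{\phi}{2},\frac{\phi+1}{2})$. Since $f(T)\subseteq T$, the curve $f^{-1}(\gamma)$ meets $T$ only at $0$. Setting $s=a$ on $T\cap H_a$ gives (1), whatever the value of $s(0)$.

For $1\leq i<p$, the connected set $f^{i-1}(\gamma)$ avoids $f^{-1}(\gamma)$ by \eqref{E:slit}, and it contains both $f^i(0)$ and $R(2^{i-1}\phi)$. Hence $s(f^i(0))=\nu_i(\phi)=\nu_i$. If $p=\infty$, this is (2), and we choose $s(0)$ arbitrarily. If $p<\infty$, we set $s(0):=\nu_p$, and (2) follows by periodicity.
\end{proof}

\section{Relating the Markov matrix and the kneading equations}\label{S:relating}

In this section we show that both one-sided kneading sequences of a rational angle detect the eigenvalues of its Markov matrix.

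\begin{theorem}\label{T:rational}
For every $\theta\in\mathbb{Q}$ we have $\Lambda(\nu^+(\theta))=\Lambda(\nu^-(\theta))=Z^+(\theta)$.
\end{theorem}

\begin{example}
For $\theta=1/5$ we have $\nu(\theta)=\overline{0011}$, and $(m_j)$ repeats the block $2,1,1,\infty$. If $u$ is a bounded solution of \eqref{E:K}, then $w_j=u_{j+4}-u_j$ satisfies $w_j=t^{m_j}w_{j+m_j}$, so $w=0$. The equations thus reduce to
$$u_1=t^2(u_2+u_3),\qquad u_2=t(u_1+u_3),\qquad u_3=t(u_1+u_4),\qquad u_4=0.$$
They have a nonzero solution exactly when $2t^3+t^4=1$. With $\lambda=1/t$ this reads $\lambda^4-2\lambda-1=0$, in agreement with the Markov polynomial computed in \cite[Section 4]{LTW}.
\end{example}

\subsection{Setup}

Fix $\theta$, $\nu$ and $s$ as in Lemma~\ref{L:coding}, and fix $t$ with $0<|t|<1$. We write $fx$ for $f(x)$. A \emph{pair solution} is a function $d:V\times V\to\mathbb{C}$ such that
\begin{equation}\label{E:pair}
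d(x,y)=
\begin{cases}
t\,d(fx,fy)&\textup{if }s(x)=s(y),\\
t\,\big(d(c,fx)+d(c,fy)\big)&\textup{if }s(x)\neq s(y).
\end{cases}
\end{equation}
Let $n(x,y):=\inf\{n\geq1:s(f^{n-1}x)\neq s(f^{n-1}y)\}$. Iterating \eqref{E:pair} gives
\begin{equation}\label{E:iterated}
d(x,y)=t^n\big(d(c,f^nx)+d(c,f^ny)\big),\qquad n=n(x,y).
\end{equation}
This includes the case $n=\infty$, where $d(x,y)=t^kd(f^kx,f^ky)\to0$ as $k\to\infty$.

In particular, $d$ is symmetric and vanishes on the diagonal. It follows that the two formulas in \eqref{E:pair} agree when $x=0$ or $y=0$. So the first formula holds whenever $x$ and $y$ lie in the same subtree $T_a$, and the second holds whenever $x\in T_a$ and $y\in T_{1-a}$. In the latter case $[x,y]=[x,0]\cup[0,y]$.

\subsection{Pair solutions and eigenvectors}

\begin{lemma}\label{L:additive}
Let $d$ be a pair solution. If $x,y,z\in V$ and $y\in[x,z]$, then $d(x,z)=d(x,y)+d(y,z)$.
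\end{lemma}

\begin{proof}
Call such a triple $(x,y,z)$ \emph{aligned}, and set
$$\delta(x,y,z):=d(x,y)+d(y,z)-d(x,z).$$
If $x$ and $z$ lie in the same $T_a$, then so does $y$. In this case $(fx,fy,fz)$ is aligned, and $\delta(x,y,z)=t\,\delta(fx,fy,fz)$.

Otherwise, by symmetry we may assume that $y\in[x,0]$, so that $x,y\in T_a$ and $z\in T_{1-a}$ for some $a$. Since $f$ maps $[x,0]$ homeomorphically onto $[fx,c]$, the triple $(fx,fy,c)$ is aligned. The two terms $d(c,fz)$ coming from \eqref{E:pair} cancel, leaving
$$\delta(x,y,z)=t\,\big(d(fx,fy)+d(c,fy)-d(c,fx)\big)=t\,\delta(fx,fy,c).$$
Hence the maximum $\Delta$ of $|\delta|$ over all aligned triples satisfies $\Delta\leq|t|\Delta$, and $\Delta=0$.
\end{proof}

\begin{lemma}\label{L:eigen}
The number $1/t$ is an eigenvalue of $M_\theta$ if and only if there is a nonzero pair solution.
\end{lemma}

\begin{proof}
Given a function $\mu$ on the edges and $x,y\in V$, let $d_\mu(x,y)$ be the sum of $\mu$ over the edges in $[x,y]$. Each edge lies in some $T_a$, where $f$ is injective. So the equation $\mu=tM_\theta\mu$ says that
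\begin{equation}\label{E:edge}
d_\mu(x,y)=t\,d_\mu(fx,fy)\qquad\textup{for every edge }[x,y].
\end{equation}
If \eqref{E:edge} holds, then summing over edges gives the same identity for all vertices $x,y$ in the same $T_a$. When $s(x)\neq s(y)$, we apply it to $[x,0]$ and $[0,y]$ and obtain the second line of \eqref{E:pair}. Thus $d_\mu$ is a pair solution, and it is nonzero if $\mu$ is.

Conversely, let $d$ be a nonzero pair solution, and set $\mu([x,y]):=d(x,y)$ for each edge $[x,y]$. By Lemma~\ref{L:additive} we have $d=d_\mu$. Hence $\mu\neq0$, and the first formula in \eqref{E:pair} gives \eqref{E:edge}.
\end{proof}

\subsection{Pair solutions and the kneading equations}

\begin{lemma}\label{L:restrict}
There is a nonzero pair solution if and only if \eqref{E:K} has a nonzero bounded solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:coding}(2), we have $n(c,f^jc)=m_j$ for all $j\geq1$.

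Let $d$ be a pair solution, and set $g(y):=d(c,y)$ and $u_j:=g(f^jc)$. The sequence $u$ is bounded, and \eqref{E:iterated} with $x=c$ reads
\begin{equation}\label{E:g}
g(y)=t^n\big(u_n+g(f^ny)\big),\qquad n=n(c,y),\quad y\in V.
\end{equation}
Taking $y=f^jc$ gives \eqref{E:K}. If $u=0$, then \eqref{E:g} gives $\max|g|\leq|t|\max|g|$. In that case $g=0$, and $d=0$ by \eqref{E:iterated}.

Conversely, let $u\neq0$ be a bounded solution of \eqref{E:K}. As a function of $g\in\mathbb{C}^V$, the right side of \eqref{E:g} is a contraction in the maximum norm, so \eqref{E:g} has a solution $g$. The bounded sequence $w_j:=g(f^jc)-u_j$ satisfies $w_j=t^{m_j}w_{j+m_j}$. Hence $w=0$, that is, $g(f^jc)=u_j$ for all $j\geq1$. Now define
$$d(x,y):=t^n\big(g(f^nx)+g(f^ny)\big),\qquad n=n(x,y).$$
By \eqref{E:g} we have $d(c,y)=g(y)$, and in particular $d\neq0$. If $s(x)=s(y)$, then $n(x,y)=n(fx,fy)+1$, which gives the first line of \eqref{E:pair}. If $s(x)\neq s(y)$, then $n(x,y)=1$, which gives the second.
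\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rational}]
Lemmas~\ref{L:eigen} and~\ref{L:restrict} give $\Lambda(\nu)=Z^+(\theta)$, for either choice of $\nu$ in Lemma~\ref{L:coding}.
\end{proof}

\section{Dependence on the kneading sequence}\label{S:roots}

We now leave the tree aside and let $\nu$ range over all binary sequences.

\begin{theorem}\label{T:symbolic}
Each set $\Lambda(\nu)$ is compact, and $\Lambda:\Sigma\to Com^+(\mathbb{C})$ is continuous.
\end{theorem}

The proof reduces \eqref{E:K} to a finite system on each disk $\mathbb{D}_r:=\{|t|<r\}$ with $r<1$. The size of this system does not depend on $\nu$.

\begin{proposition}\label{P:det}
For each $0<r<1$ there is a continuous function $D:\Sigma\times\mathbb{D}_r\to\mathbb{C}$, holomorphic in $t$ and with $D(\nu,0)=1$, such that $D(\nu,t)=0$ if and only if \eqref{E:K} has a nonzero bounded solution.
\end{proposition}

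\begin{proof}
Choose $N$ with $r+r^N<1$. Write \eqref{E:K} as $u=Au+Bu$ in $\ell^\infty$, where
$$(Au)_j:=\mathbf{1}_{\{m_j\leq N\}}\,t^{m_j}u_{m_j},\qquad
(Bu)_j:=t^{m_j}u_{j+m_j}+\mathbf{1}_{\{m_j>N\}}\,t^{m_j}u_{m_j}.$$
Then $\|A\|\leq r$ and $\|B\|\leq r+r^N<1$. So \eqref{E:K} is equivalent to $u=Cu$, where
$$C:=(I-B)^{-1}A=\sum_{k\geq0}B^kA.$$
Let $e_1,e_2,\dots$ be the coordinate vectors. Since $Au$ depends only on $u_1,\dots,u_N$, we have $Cu=\sum_{l=1}^Nu_l\,Ce_l$. Truncation to the first $N$ coordinates is therefore a linear bijection from the fixed vectors of $C$ to those of the $N\times N$ matrix $E$ with entries $E_{jl}:=(Ce_l)_j$. Set
$$D(\nu,t):=\det(I-E).$$
This function has the required zeros, and $D(\nu,0)=1$ because $A=0$ when $t=0$.

Call a uniformly bounded family $w(\nu,t)\in\ell^\infty$ \emph{regular} if each coordinate is continuous on $\Sigma\times\mathbb{D}_r$ and holomorphic in $t$. We claim that if $w$ is regular, then so are $Aw$ and $Bw$. Boundedness and holomorphy are clear. For continuity of the $j$th coordinates, note that $m_j$ is locally constant where it is finite. If $m_j(\nu)=\infty$, then these coordinates vanish at $\nu$. At any $\nu'$ they are bounded by $2r^{m_j(\nu')}\sup\|w\|$, which tends to $0$ as $\nu'\to\nu$. This proves the claim.

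It follows that each $B^kAe_l$ is regular. The series defining $Ce_l$ converges uniformly, so the entries of $E$ are continuous, and holomorphic in $t$. The same is then true of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:symbolic}]
A bounded solution of \eqref{E:K} satisfies $\|u\|\leq2|t|\,\|u\|$, so $\Lambda(\nu)\subseteq\{1\leq|z|\leq2\}$. Given $\epsilon>0$, apply Proposition~\ref{P:det} with $(1+\epsilon)^{-1}<r<1$. The function $D(\nu,\cdot)$ is not identically zero, so $\Lambda(\nu)$ has finitely many points of modulus at least $1+\epsilon$. Since $\epsilon$ is arbitrary, $\Lambda(\nu)$ is compact.

As $\nu'\to\nu$, we have $D(\nu',\cdot)\to D(\nu,\cdot)$ uniformly on compact subsets of $\mathbb{D}_r$. By Hurwitz's theorem, for $\nu'$ close to $\nu$, every point of modulus at least $1+\epsilon$ in one of the sets $\Lambda(\nu)$, $\Lambda(\nu')$ lies within $\epsilon$ of the other set. All remaining points lie within $\epsilon$ of $S^1$, which both sets contain. Hence the Hausdorff distance between the two sets is at most $\epsilon$.
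\end{proof}

\section{Continuous extension to all angles}\label{S:extension}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:explicit}]
Set $F(\theta):=\Lambda(\nu(\theta))$ for $\theta\in\mathbb{R}$. Replacing $\theta$ by $\theta+1$ exchanges the symbols $0$ and $1$ in $\nu(\theta)$. This leaves every $m_j$ unchanged, so $F$ is defined on $\mathbb{R}/\mathbb{Z}$.

By Theorem~\ref{T:symbolic}, the one-sided limits of $F$ at $\theta$ are $\Lambda(\nu^+(\theta))=F(\theta)$ and $\Lambda(\nu^-(\theta))$. If $\theta$ is irrational, they agree because $\nu^+(\theta)=\nu^-(\theta)$. If $\theta$ is rational, both equal $Z^+(\theta)$ by Theorem~\ref{T:rational}. Thus $F$ is continuous and extends $Z^+$.
\end{proof}

\end{document}
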